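\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mn}{\medskip\noindent}

\title{A short disproof of the \\ Alon--Spencer packing conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acan and Kahn disproved a conjecture of Alon and Spencer by showing that,
for $k$ within a constant of the typical clique number, the random graph
$G_{n,1/2}$ has only $O(n^2/k^3)$ edge-disjoint $k$-cliques, except with
probability less than $\exp[-n^2/k^2]$. We prove this in a few lines,
using a union bound at a slightly smaller edge density and one application
of the Cauchy--Schwarz inequality.
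\end{abstract}

\section{Introduction}\label{Intro}

Let $G=G_{n,1/2}$. The number of $k$-cliques of $G$ has mean
\[
f(k)=\binom{n}{k}2^{-\binom{k}{2}},
\]
and we let $k_0$ be the first $k$ at which this mean drops below $1$.
A \emph{$t$-packing} is a family of $t$ pairwise edge-disjoint $k$-cliques,
and $\nu_k(H)$ is the largest $t$ for which the graph $H$ contains one.

Bollob\'as' determination of the asymptotic chromatic number of $G$
\cite{Bollobas} rests on the estimate $\E\nu_k(G)=\Omega(n^2/k^4)$ for $k$
a little below $k_0$. In the other direction, counting edges gives
$\nu_k(G)=O(n^2/k^2)$, and Alon and Spencer \cite{AS} proposed that this
is the right order.

\begin{conj}\label{ASConj}
If $k=k_0-4$, then $\E\nu_k(G)=\Omega(n^2/k^2)$.
\end{conj}

\noindent
Acan and Kahn \cite[Theorem 1.2]{AK} refuted this by showing that for every
$C$ there is a $D$ with $\pr(\nu_k(G)>Dn^2/k^3)<\exp[-n^2/k^2]$ when
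$k=k_0-C$. The purpose of this note is to give a very short proof of their
theorem, in the following explicit form.

\begin{thm}\label{Main}
Fix an integer $C$, and let $k=k_0-C$ and $c=\max\{C,1\}$.
For all sufficiently large $n$,
\[
\pr\bigl(\nu_k(G)\geq 12c\,n^2/k^3\bigr)<\exp[-c^2n^2/k^2].
\]
\end{thm}

\noindent
Since $\nu_k(G)\leq n^2$, it follows that $\E\nu_k(G)=O(n^2/k^3)$,
contrary to Conjecture~\ref{ASConj}.

\medskip
We know of two earlier proofs of the bound $O(n^2/k^3)$. Each sharpens the
obvious union bound
\begin{equation}\label{naive}
\pr(\nu_k(G)\geq t)\leq \binom{n}{k}^t\cdot 2^{-\binom{k}{2}t}=f(k)^t,
\end{equation}
which says nothing when $k<k_0$. Acan and Kahn improve the first factor.
They show that $t$ random $k$-sets are very unlikely to form a packing,
by way of a theorem on matchings in nearly-disjoint hypergraphs. (These
two estimates are of independent interest; we neither use nor reprove them.)

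Griffiths and Mattos \cite{GM}, who also proved that $n^2/k^3$ is the true
order of magnitude for $C\geq4$, found a much simpler argument that
improves the second factor instead. They pass to the random graph with a
fixed number $m$ of edges, where the saving comes from the second-order
term in the probability of containing $\binom k2t$ prescribed edges, and
then return to $G$ by the usual comparison of the two models. Their $D$
is linear in $C$. (The failure probability they state is
$\exp[-n^{1+o(1)}]$, but this reflects their choice of $m$ and is not
a limitation of their method.)

Our point is that \eqref{naive} does not need to be sharpened, if one
applies it at a different density. Lowering the edge probability by a
suitable multiple of $1/k$ reduces the expected number of $k$-cliques to
$e^{-\Omega(k)}$, so the unimproved union bound gives a $t$-packing
probability $e^{-\Omega(kt)}$. By Cauchy--Schwarz, going back to density
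$1/2$ costs only a square root and a factor $e^{O(n^2/k^2)}$. The gain
exceeds the cost once $t$ is a large multiple of $n^2/k^3$. This is the
whole proof: there is no fixed-size model, hypergeometric estimate,
coupling or concentration inequality.

The insight that the union bound is spoiled by graphs with too many edges
underlies \cite{GM}, and it prompted the argument here, in which such
graphs are discounted by the change of density. Both of our tools are
standard. The union bound for edge-disjoint families is the disjointness
lemma of Erd\H{o}s and Tetali \cite{ET}, and comparing two measures by
Cauchy--Schwarz or H\"older is a familiar change-of-measure step, often
phrased in terms of R\'enyi divergence (see e.g.\ \cite{EH}). We prove
both where they are used.

\medskip
The constant $12$ was chosen for ease of arithmetic. With H\"older in
place of Cauchy--Schwarz, the same two steps work at any fixed density and
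recover the constant of Griffiths and Mattos (that of
\cite[Theorem 1.5]{GM} with $\beta=0$, i.e.\ with no input from \cite{AK}).

\begin{prop}\label{Const}
Fix $p\in(0,1)$, $\gamma>2$ and $\eta>0$. If $k=\Theta(\log n)$ and
$\binom nk p^{\binom k2}\leq n^{\gamma+o(1)}$, then
\[
\pr\left(\nu_k(G_{n,p})\geq
\frac{(4+\eta)(\gamma-2)}{1-p}\cdot\frac{pn^2\log n}{k^4}\right)
\leq\exp[-\Omega(n^2/k^2)].
\]
\end{prop}

\mn
\emph{Outline.}
Section~\ref{Prelim} checks the standard estimate for $f(k)$, and
Section~\ref{PMain} proves Theorem~\ref{Main}. Proposition~\ref{Const},
which is not needed for the theorem, is proved in Section~\ref{PConst}.

\mn
\emph{Usage.}
All graphs have vertex set $[n]$, with $n$ sufficiently large, and
$N=\binom n2$. We write $\pr_p$ for the law of $G_{n,p}$, so that
$\pr_p(H)=p^{e(H)}(1-p)^{N-e(H)}$ for a graph $H$ with $e(H)$ edges.
Logarithms are natural unless a base is shown.

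\section{Preliminaries}\label{Prelim}

With $C$, $c$ and $k$ as in Theorem~\ref{Main}, all we need to know about
$k$ is that it tends to infinity and that
\begin{equation}\label{fk}
f(k)\leq e^{c(k/2-1)}.
\end{equation}
This is well known, and we recall the reason. For $1\leq j\leq n$,
\[
\bigl(n2^{-(j-1)/2}/j\bigr)^j\leq f(j)\leq \bigl(n2^{-(j-1)/2}\bigr)^j,
\]
so $k_0\sim2\log_2n$. Hence for $j=k_0+O(1)$ we have
$f(j)/f(j+1)=(j+1)2^j/(n-j)=n^{1+o(1)}$. As $f(k_0)<1$, it follows that
$f(k)\leq n^{c+o(1)}=2^{(c+o(1))k/2}$, which gives \eqref{fk} because $2<e$.

\section{Proof of Theorem~\ref{Main}}\label{PMain}

Let $\A$ be the set of graphs containing a $t$-packing, where
$t=\lceil 12c\,n^2/k^3\rceil$, and put
\[
\eps=2c/k,\qquad p=(1-\eps)/2,\qquad q=(1+\eps)/2.
\]

There are at most $\binom nk^t$ possible $t$-packings, and each has exactly
$\binom k2t$ edges. Since $(1-\eps)^{\binom k2}\leq e^{-c(k-1)}$, the union
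bound and \eqref{fk} give
\begin{equation}\label{union}
\pr_p(\A)\leq\Bigl[f(k)(1-\eps)^{\binom k2}\Bigr]^t
\leq e^{-ckt/2}\leq\exp[-6c^2n^2/k^2].
\end{equation}

Since $q=1-p$, every graph $H$ satisfies
$\pr_p(H)\pr_q(H)=(pq)^N=(1-\eps^2)^N4^{-N}$. So, by Cauchy--Schwarz,
\begin{equation}\label{CS}
(1-\eps^2)^N\,\pr_{1/2}(\A)^2
=\Bigl(\sum_{H\in\A}\sqrt{\pr_p(H)\pr_q(H)}\Bigr)^2
\leq\pr_p(\A)\pr_q(\A)\leq\pr_p(\A).
\end{equation}

Finally, $(1-\eps^2)^N\geq e^{-2\eps^2N}>\exp[-4c^2n^2/k^2]$ (as
$\eps^2\leq1/2$), so \eqref{union} and \eqref{CS} yield
$\pr_{1/2}(\A)^2<\exp[-2c^2n^2/k^2]$. \qed

\section{Leading constant}\label{PConst}

\begin{proof}[Proof of Proposition~\ref{Const}]
Put
\[
L=(\gamma-2)\log n,\qquad T=\frac{4pLn^2}{(1-p)k^4},\qquad
\eps=\frac{4L}{k^2},\qquad p'=(1-\eps)p,
\]
and note that $\eps\to0$ and $LT=\Theta(n^2/k^2)$. We must bound
$\pr_p(\A)$, where $\A$ is now the set of graphs containing a $t$-packing
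with $t=\lceil(1+\eta/4)T\rceil$.

There are at most $\binom nk^t/t!$ (unordered) $t$-packings. Since
$t!\geq(t/e)^t=n^{(2-o(1))t}$ and $\eps\binom k2\sim2L$, the union bound gives
\begin{equation}\label{union2}
\pr_{p'}(\A)\leq\frac1{t!}\Bigl[n^{\gamma+o(1)}e^{-\eps\binom k2}\Bigr]^t
\leq\exp[-(1+\eta/4-o(1))LT].
\end{equation}

Let $r=1+\eta/8$. H\"older's inequality, with exponents $r/(r-1)$ and $r$,
gives
\begin{equation}\label{Holder}
\pr_p(\A)^r\leq\pr_{p'}(\A)^{r-1}\sum_H\pr_p(H)^r\,\pr_{p'}(H)^{1-r}
=\pr_{p'}(\A)^{r-1}M^N,
\end{equation}
where the sum is over all graphs and
\[
M=p(1-\eps)^{1-r}+(1-p)\Bigl(1+\frac{p\eps}{1-p}\Bigr)^{1-r}
=1+\frac{r(r-1)p\eps^2}{2(1-p)}+O(\eps^3).
\]
Thus $M^N=\exp[(r(r-1)+o(1))LT]$. Substituting this and \eqref{union2}
in \eqref{Holder}, we obtain
\[
\pr_p(\A)^r\leq\exp[-(r-1)(\eta/8-o(1))LT]=\exp[-\Omega(n^2/k^2)].
\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

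\bibitem{AK}
H. Acan and J. Kahn,
Disproof of a packing conjecture of Alon and Spencer,
\emph{Random Structures Algorithms} \textbf{55} (2019), 531--544.
Theorem numbers refer to arXiv:1706.01866.

\bibitem{AS}
N. Alon and J. H. Spencer,
\emph{The Probabilistic Method}, Wiley, New York, 1992.

\bibitem{Bollobas}
B. Bollob\'as,
The chromatic number of random graphs,
\emph{Combinatorica} \textbf{8} (1988), 49--55.

\bibitem{ET}
P. Erd\H{o}s and P. Tetali,
Representations of integers as the sum of $k$ terms,
\emph{Random Structures Algorithms} \textbf{1} (1990), 245--261.

\bibitem{EH}
T. van Erven and P. Harremo\"es,
R\'enyi divergence and Kullback--Leibler divergence,
\emph{IEEE Trans. Inform. Theory} \textbf{60} (2014), 3797--3820.

\bibitem{GM}
S. Griffiths and L. Mattos,
Clique packings in random graphs,
\emph{Combinatorica} \textbf{45} (2025), no.~6,
doi:10.1007/s00493-025-00188-6.
Theorem numbers refer to arXiv:2405.00667.

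\end{thebibliography}

\end{document}
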